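# The minimum distance of the orthogonal Grassmann codes $\mathcal P_{n,k}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimum distance and all minimum weight codewords of the orthogonal Grassmann code $\mathcal P_{n,k}$, for every $1\le k\le n$ and every prime power $q$.

## 1. Introduction

Let $Q$ be a nonsingular quadratic form on $V=\mathbb F_q^{2n+1}$. Fix a basis of each totally singular $k$-subspace. Evaluating the alternating $k$-linear forms of $V$ on these bases gives the code $\mathcal P_{n,k}$ of Cardinali and Giuzzi [3]. Its length and dimension are given in [3]. Its minimum distance $d$ was known in the following cases.

- For $k=1$, classically, $d=q^{2n-1}-q^{n-1}$.
- For $k=2$, $d=q^{4n-5}-q^{3n-4}$. This is due to Cardinali, Giuzzi, Kaipa and Pasini [6] for odd $q$, and to Cardinali and Giuzzi [5] for even $q$. The case $n=2$ is in [3].
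- For $n=k=3$, $d=q^2(q-1)(q^3-1)$ for odd $q$, and $d=q^5(q-1)$ for even $q$ [3].

For $3\le k<n$, the best bound I know of is $d\ge\psi\cdot(q^{k(n-k)}-1)+1$, where $\psi\le q^{n-k}+1$ is the largest size of a partial spread of $Q(2n-2k,q)$ [3]. The case $k>2$ is the first open problem listed in [4].

Put
$$r=n-k+1,\qquad D=2k(n-k)+\binom{k+1}2,\qquad d_0=q^D-q^{D-r}.$$
For a subspace $K$ of codimension $k$, let $\delta_K$ be the pullback of a nonzero $k$-form on $V/K$. Such forms are called *decomposable*.

**Theorem.** Let $1\le k\le n$.

**(A)** If $k<n$, or if $q$ is even, then
$$d(\mathcal P_{n,k})=q^{D}-q^{D-(n-k+1)}.$$
The minimum weight words are exactly those of the forms $\delta_K$ with $E\subset K\subset E^\perp$, where $E$ is totally singular of dimension $k-1$ and $K/E$ is a hyperbolic hyperplane of $E^\perp/E$. Their number is
$$\tfrac12(q-1)q^r(q^r+1)\prod_{i=0}^{k-2}\frac{q^{2(n-i)}-1}{q^{i+1}-1}.$$

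**(B)** If $k=n$ and $q$ is odd, then
$$d(\mathcal P_{n,n})=q^{n(n+1)/2}\prod_{i=1}^{\lceil n/2\rceil}(1-q^{1-2i}).$$
The supports of the minimum weight words are exactly the sets $\{X: X\cap M=X\cap M'=0\}$, where $M,M'$ are totally singular $n$-spaces with $M\cap M'=0$ for odd $n$, and $\dim(M\cap M')\le1$ for even $n$.

The minimum distance is new whenever $k\ge3$ and $n\ge4$.

As in [5, 6], we pass to residues at singular points. Instead of summing their weights, we bound the probability that a random sequence of residues ends at a given coordinate of the support. We do this by comparison with a model codeword that depends on that coordinate.

We freely use Witt's theorem and the standard counts for finite quadrics and orthogonal groups [7].

## 2. A counting principle

Write $[j]=(q^j-1)/(q-1)$. Dimensions are vector dimensions. A point is a $1$-space, often identified with a spanning vector. A generator is a maximal totally singular subspace. Let $\mathcal Q$ be the set of singular points, let $B$ be the polar form of $Q$, and put $v^\flat=B(v,\cdot)$.

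Sections 2 and 3 treat two settings together.

- **Parabolic:** $\dim V=2n+1$, and all totally singular $k$-spaces are *admissible*. Put $n'=n$.
- **Hyperbolic:** $q$ is odd, $V$ is hyperbolic of dimension $2n$, $k=n$, and the *admissible* spaces form one of the two families of generators. Put $n'=n-1$.

In both settings $|\mathcal Q|=(q^{n'}+1)[n]$. The *trivial cases* are $k=0$ in the first setting and $n=1$ in the second.

Let $f$ be an alternating $k$-form. An admissible space $X$ is *good* if $f|_X\ne0$, and $\operatorname{wt}(f)$ is the number of good spaces. Call $f$ *null* if there are none. Call $f,f'$ *equivalent*, written $f\equiv f'$, if $f-f'$ is null.

A singular point is *good* if it lies in a good space, and *bad* otherwise. Let $Z(f)$ be the set of bad points, and put $t(f)=|Z(f)|/[n]$.

Outside the trivial cases, each singular point $p$ gives a *residue* $f_p=f(p,\cdot,\dots,\cdot)$ on $p^\perp/p$, whose admissible spaces are the $X/p$. Thus $p$ is bad exactly when $f_p$ is null. Iterating defines $f_S$, up to a scalar, for totally singular $S$.

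For good $X$, put $\mu(f,X)=1$ in the trivial cases. Otherwise put
$$\mu(f,X)=\frac1{|\mathcal Q|-|Z(f)|}\sum_{p\in X}\mu(f_p,X/p).\tag{1}$$
This is the probability of reaching $X$ by repeatedly choosing a uniformly random good point and passing to its residue. Counting by such a random descent is a standard device; compare [8].

**Lemma 1.** If $f$ is non-null, then $\sum_{X\text{ good}}\mu(f,X)=1$.

*Proof.* Sum (1) over $X$ and use induction. Each good point contributes $1/(|\mathcal Q|-|Z(f)|)$. ∎

So if $\mu(f,X)\le1/d$ for all good $X$, then $\operatorname{wt}(f)\ge d$, with equality only if every $\mu(f,X)$ equals $1/d$. If a group of isometries acts transitively on the good spaces, then $\mu(f,X)=1/\operatorname{wt}(f)$.

The following is immediate from (1).

**Comparison rule.** Let $X$ be good for both $f$ and $F$. Suppose that $\mu(f_p,X/p)\le\mu(F_p,X/p)$ for all $p\in X$, and that $|Z(f)|\le|Z(F)|$. Then $\mu(f,X)\le\mu(F,X)$, strictly if $|Z(f)|<|Z(F)|$.

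When $k=n$, we normalize by $\phi=q^{n'(n'+1)/2}\mu$. Then (1) becomes
$$\phi(f,X)=\frac{1}{1-(t(f)-1)q^{-n'}}\ \operatorname*{avg}_{p\in X}\phi(f_p,X/p).\tag{2}$$

We also need the tight-set inequality of Payne and Drudge; see [1].

**Lemma 2.** If each point of $Z\subseteq\mathcal Q$ is non-orthogonal to at most $c$ points of $Z$, then $|Z|\le(1+cq^{1-n})[n]$.

*Proof.* The non-orthogonality graph on $\mathcal Q$ has degree $q^{n+n'-1}$ and least eigenvalue $-q^{n-1}$ [2, Chapter 2]. Splitting the indicator vector of a nonempty $Z$ into its constant part and the remainder gives
$$c\ge(q^{n+n'-1}+q^{n-1})\frac{|Z|}{|\mathcal Q|}-q^{n-1}=q^{n-1}\left(\frac{|Z|}{[n]}-1\right).\qquad∎$$

## 3. The structure of the bad points

We exclude the trivial cases. In this section the ground field may also be $\overline{\mathbb F}_q$.

Let $z,z'$ be a hyperbolic pair, that is, singular vectors with $B(z,z')=1$. Put $V_0=\langle z,z'\rangle^\perp$. The singular points outside $z^\perp$ are
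$$p_v=z'+v-Q(v)z\qquad(v\in V_0).$$
The map $w\mapsto\tilde w=w-B(v,w)z$ identifies $V_0$ with $p_v^\perp/p_v$. For $T\le V_0$, the space $\langle p_v,\tilde T\rangle$ is admissible exactly when $\langle z',T\rangle$ is. In the hyperbolic setting this holds because both meet $\langle z,T\rangle$ in a hyperplane.

For a fixed basis of $T$, the value of $f$ on $\langle p_v,\tilde T\rangle$ is a polynomial in $v$. Taking $z'$ to be any good point shows that $Z(f)$ is Zariski closed over $\overline{\mathbb F}_q$.

**Lemma 3.** Suppose $z,z'$ are bad, and let $P=\{v\in V_0:p_v\text{ is bad}\}$.

(a) $P$ is a subspace. Thus $W_z=\langle z,z'\rangle\oplus P$ is the span of $z$ and the bad points outside $z^\perp$.

(b) If $Q|_P=0$, every point of $\langle z',P\rangle$ is bad.

(c) If $Q|_P\ne0$, or if $q$ is even, every singular point of $W_z$ is bad, even after extending scalars to $\overline{\mathbb F}_q$.

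(d) If $q$ is even and $k=2$, then $f$ is equivalent to a form pulled back from $V/W_z$.

*Proof.* (a) Write
$$f=z'^\flat\wedge z^\flat\wedge\alpha+z'^\flat\wedge\beta+z^\flat\wedge\beta'+\gamma,$$
where $\alpha,\beta,\beta',\gamma$ are forms on $V_0$. Here $\beta=f_z$ and $\beta'=f_{z'}$.

If $X\not\subset z'^\perp$ is admissible, then $X\cap z'^\perp$ projects onto a subspace $T\le V_0$ with $\langle z,T\rangle$ admissible. Since $z$ is bad, $\beta|_T=0$. Hence $z'^\flat\wedge\beta$ is null, and so, symmetrically, is $z^\flat\wedge\beta'$. Discard these two terms. Direct substitution now gives
$$f_{p_v}=\iota_v\gamma+v^\flat\wedge\alpha\quad\text{on }V_0,\tag{3}$$
where $\iota_v$ is contraction. This is linear in $v$, which proves (a).

Next we show that null forms remain null over $\overline{\mathbb F}_q$, so that bad points remain bad. This is clear in the trivial cases. In general, let $f$ be null over $\mathbb F_q$. By induction on $k$, all rational singular points are bad over $\overline{\mathbb F}_q$. By (a), so are all singular points outside $y^\perp$, for every rational singular $y$. These $y$ span $V$, so every singular point is covered.

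We may therefore prove (b) and (c) by taking Zariski closures. Part (b) is immediate. If $Q|_P\ne0$, the quadric $\mathcal Q\cap W_z$ has equation $xy+Q|_P=0$ and is absolutely irreducible. Its points outside $z^\perp$ are therefore dense, which gives (c) in this case.

Interchanging $z$ and $z'$ only changes the sign of $\alpha$. For even $q$ it therefore leaves $P$ unchanged. If also $Q|_P=0$, then (b) applies to both components $\langle z,P\rangle$ and $\langle z',P\rangle$ of $\mathcal Q\cap W_z$. This completes (c).

(d) Here $B$ is itself a null alternating form. Subtracting a multiple of it, we may assume $\alpha=0$. For $v\in P$, the linear form $\iota_v\gamma$ vanishes on the singular vectors of $V_0$, and these span $V_0$. Hence $\iota_v\gamma=0$. ∎

**Lemma 4.** Work over $\overline{\mathbb F}_q$ in the parabolic setting. Suppose $W\le V$ contains a hyperbolic pair, $\dim W\ge k+1$, and all singular points of $W$ are bad. Then $f$ is equivalent to a form pulled back from $V/W$.

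*Proof.* We use induction on $k$ and, for fixed $k$, on $\operatorname{codim}W$. If $W=V$, then $f$ is null. If $k=1$, the result holds because the singular vectors of $W$ span $W$. If $k=2$ and $q$ is even, use Lemma 3(d).

In the remaining cases write $W=\langle z,z'\rangle\oplus P_0$ with $P_0\subsetneq V_0$. Since $\dim P_0\ge k-1>\dim\operatorname{rad}B$, the subspace $P_0^\perp\cap V_0$ of $V_0$ is also proper. The quadric of $V_0$ is irreducible and spans $V_0$. So it has a point $p$ outside $P_0\cup P_0^\perp$.

The image of $W\cap p^\perp$ in $p^\perp/p$ satisfies the hypotheses for $f_p$. Moreover,
$$p^\perp/\big(\langle p\rangle+(W\cap p^\perp)\big)\cong V/(W+\langle p\rangle).$$
By induction, $f_p$ is equivalent to the restriction of a $(k-1)$-form $h$ pulled back from $V/(W+\langle p\rangle)$. Choose a linear form $\xi$ with $\xi(W)=0$ and $\xi(p)=1$. For $f'=f-\xi\wedge h$, the point $p$ and all singular points of $W$ are bad.

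Choose $v\in P_0$ with $B(v,p)\ne0$, and put $y=p_v$. Apply Lemma 3 to $f'$ and the hyperbolic pair $y,z$ in $W$. The resulting space $W_y$ contains $W+\langle p\rangle$. In particular it contains the nondegenerate $4$-space $\langle z,z',v,p\rangle$, so Lemma 3(c) applies. Thus all singular points of $W+\langle p\rangle$ are bad for $f'$. Induction on the codimension finishes the proof. ∎

If $f$ and $W$ are defined over $\mathbb F_q$, the conclusion also holds over $\mathbb F_q$. To see this, apply an $\mathbb F_q$-linear projection $\overline{\mathbb F}_q\to\mathbb F_q$ to the coefficients.

From now on the ground field is $\mathbb F_q$.

**Proposition 5.** Let $f$ be non-null.

(a) If $k=n$, each bad point $z$ is non-orthogonal to at most $q^{n-1}$ bad points, and $t(f)\le2$. In the hyperbolic setting, if this number exceeds $q^{n-2}$, then $Z(f)$ contains a generator not containing $z$.

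Now suppose the setting is parabolic and $f$ is not equivalent to a decomposable form.

(b) If $k<n$, then $t(f)\le1+q^{r-3}$, or $q$ is odd and $t(f)\le2$.

(c) If $k=n$ and $q$ is even, then $t(f)\le1+q^{-1}$.

*Proof.* A bad point $z$ is non-orthogonal to either no bad points or exactly $q^{\dim P}$ of them. By Lemma 2 it suffices to bound $\dim P$. If $Q|_P=0$, then $\dim P\le n-1$.

(a) If $Q|_P\ne0$, then $W_z$ meets a good space trivially. So $\dim P\le\dim V-n-2=n'-1$. The last assertion follows from Lemma 3(b).

For (b) and (c), recall that every nonzero $k$-form on a space of dimension at most $k+1$ is decomposable. Whenever Lemma 3(c) applies, Lemma 4 therefore excludes $\dim W_z\ge2n-k$ in (b), and $\dim W_z\ge n+1$ in (c). This gives $\dim P\le n+r-4$ and $\dim P\le n-2$, respectively. If Lemma 3(c) does not apply, then $q$ is odd and $\dim P\le n-1$. ∎

## 4. Decomposable models

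Sections 4–6 use the parabolic setting. Note that taking a residue does not change $r$.

Let $K$ have codimension $k$, so that $\dim K=n+r$. Put $E=\{x\in K\cap K^\perp:Q(x)=0\}$. Since $K\subseteq E^\perp$, we can write $\dim E=k-\rho$ with $0\le\rho\le k$. The space $K/E$ is nonsingular of dimension $2r-1+\rho$.

Let $\varepsilon=+1,-1,0$ according as $K/E$ is hyperbolic, elliptic or of odd dimension. Call $(\rho,\varepsilon)$ the *type* of $K$, and put $s=\lfloor\rho/2\rfloor$. The subspaces in Theorem (A) are those of type $(1,+1)$. The usual point count on a cone gives
$$|\mathcal Q\cap K|=[n+r-1]+\varepsilon q^{n-1-s}.\tag{4}$$

**Lemma 6.**

(a) We have
$$\operatorname{wt}(\delta_K)=q^D(1-\varepsilon q^{-r-s})\prod_{i=r}^{r+s-1}(1-q^{-2i}).$$
This is at least $d_0$, with equality exactly for type $(1,+1)$.

(b) $Z(\delta_K)=\mathcal Q\cap(K\cup K^\perp)$. At a good point $p$, the residue is decomposable, and its kernel is the isometric image of $K\cap p^\perp$.

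(c) $\mu(\delta_K,X)=1/\operatorname{wt}(\delta_K)$ for every good $X$.

*Proof.* (a) The good spaces are the totally singular complements of $K$.

Suppose $0\ne e\in E$. Each good space has $q^{k-1}$ points outside $e^\perp$. At each of the $q^{2n-1}$ singular points $p\notin e^\perp$, the residue is decomposable with kernel $K\cap p^\perp\cong K/\langle e\rangle$, of the same type as $K$. So the weight is $q^{2n-k}$ times the weight of such a residue. Since $D$ also drops by $2n-k$, induction reduces the formula to the case $E=0$.

Let $E=0$ and let $q$ be odd. The good spaces are the graphs of the isometric embeddings $(K^\perp,-Q)\to(K,Q)$. These exist because $\dim K>k$. By Witt's theorem their number is $|O(K)|/|O(2r-1,q)|$, which is the stated formula.

For arbitrary $q$, Möbius inversion gives
$$\operatorname{wt}(\delta_K)=\sum_j(-1)^jq^{\binom j2}a_jb_j.$$
Here $a_j$ counts the totally singular $j$-spaces in $K$, and $b_j$ counts the admissible spaces through one of them. For fixed $n$, $k$ and type, these are given by the same polynomials in $q$ in every characteristic. Every type occurs for odd $q$, so the formula also holds for even $q$.

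The inequality is clear for $s=0$. For $s\ge1$,
$$q^{-D}\operatorname{wt}(\delta_K)>1-q^{-r-s}-\sum_{i=r}^{r+s-1}q^{-i-1}\ge1-q^{-r}.$$

(b) Singular points of $K$ are clearly bad. A point of $K^\perp$ in a good $X$ would be orthogonal to $K+X=V$, which is impossible for a singular point. For $p\notin K\cup K^\perp$, the residue is nonzero with the stated kernel. It is non-null by (a).

(c) Realize $V$ as $u^\perp$ in a nondegenerate quadratic space $\hat V$ of dimension $2n+2$. Let $U$ be the orthogonal space of $K$ in $\hat V$. Good spaces $X,X'$ meet $U$ trivially by (b).

Send $x\in X$ to the unique $x'\in X'$ with $x-x'\in K$, and fix $U$ pointwise. This is an isometry $U\oplus X\to U\oplus X'$, and it extends to $\hat V$. The extension preserves $V$ and $K$. So the stabilizer of $K$ is transitive on the good spaces. ∎

Now let $X$ be good for an arbitrary form $f$. Choose a basis of $X$ with $f(x_1,\dots,x_k)=1$, and put
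$$\pi(y)=\sum_i f(x_1,\dots,x_{i-1},y,x_{i+1},\dots,x_k)\,x_i.$$
This is the projection onto $X$ along
$$K(f,X)=\{y\in V:(\iota_yf)|_X=0\},$$
so it does not depend on the basis. Our model for $f$ at $X$ is $f^X=\delta_{K(f,X)}$.

**Lemma 7.**

(a) For $p\in X$, the forms $(f^X)_p$ and $(f_p)^{X/p}$ are proportional.

(b) If $f'\equiv f$, then an isometry of $V$ fixing $X$ maps $K(f',X)$ to $K(f,X)$.

*Proof.* (a) The image of $K(f,X)\cap p^\perp$ lies in $K(f_p,X/p)$, and the dimensions agree.

(b) Let $\pi'$ be the projection for $f'$. Then $\sigma=\pi'-\pi$ maps $V$ into $X$ and kills $X$.

Given $y$, choose the basis so that $T=\langle x_2,\dots,x_k\rangle\subseteq y^\perp$. The linear form $(f'-f)(\cdot,x_2,\dots,x_k)$ vanishes on the singular vectors of $T^\perp$, which span $T^\perp$. Hence $\sigma y\in T$, and so $B(\sigma y,y)=0$. Thus $1+\sigma$ is an isometry, and $\pi'=\pi(1+\sigma)$. ∎

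In particular, if $f$ is equivalent to a decomposable form, then
$$|Z(f)|=|Z(f^X)|,\qquad \mu(f,X)=\mu(f^X,X).\tag{5}$$

## 5. Proof of (A) for $k<n$

Here $r\ge2$. By (4) and Lemma 6(b),
$$|Z(f^X)|-[n]\ge q^n\big([r-1]-q^{-1}\big)>(q-1)\big([r-1]-q^{-1}\big)[n].$$
The coefficient of $[n]$ on the right is at least $q^{r-3}$. For odd $q$ it also exceeds $1$. Proposition 5(b) therefore gives $|Z(f)|<|Z(f^X)|$, unless $f$ is equivalent to a decomposable form.

Induction on $k$, using (5), Lemma 7(a) and the comparison rule, now gives
$$\mu(f,X)\le\mu(f^X,X)=\frac1{\operatorname{wt}(f^X)}\le\frac1{d_0}.$$
The first inequality is strict unless $f$ is equivalent to a decomposable form. Lemmas 1 and 6(a) give the minimum distance and the classification.

To count the minimum weight words, let $K$ have type $(1,+1)$. The singular points of $K^\perp$ lie in $E$. Hence $Z(\delta_K)=\mathcal Q\cap K$, which spans $K$, so the codeword determines $K$. For each $E$ there are $q^r(q^r+1)/2$ choices of $K$, and each gives $q-1$ words. This count also applies when $k=n$.

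## 6. Proof of (A) for $k=n$ and even $q$

Fix a good $X$ and put $K=K(f,X)$. By Lemmas 1 and 6(a), it suffices to prove that
$$\phi(f,X)\le\frac q{q-1},\tag{6}$$
with equality only if $f$ is equivalent to a decomposable form.

### 6.1. Types $(0,0)$ and $(1,+1)$

These are the cases in which $Q|_K$ is a product of two linear forms. This property passes to residues at points of $X$. We prove $\mu(f,X)\le\mu(f^X,X)$ by induction. By (5), we may assume that $f$ is not equivalent to a decomposable form. In particular $n\ge2$.

For type $(1,+1)$, Proposition 5(c) gives
$$|Z(f)|\le(1+q^{-1})[n]<[n]+q^{n-1}\le|Z(f^X)|.$$

For type $(0,0)$, suppose $z,z'$ are non-orthogonal bad points. Choose $S\le X\cap\langle z,z'\rangle^\perp$ of dimension $n-2$. The images of $z,z'$ are bad for $f_S$. By Lemma 3(d), $f_S$ is equivalent to a form whose kernel contains these images. That form comes from a $3$-space, so it is decomposable. By Lemma 7, $K\cap S^\perp$ then contains a hyperbolic pair, which is impossible for this type. So the bad points are pairwise orthogonal, and $|Z(f)|\le[n]\le|Z(f^X)|$.

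The comparison rule and Lemma 6 now give (6), with its equality condition, for both types.

### 6.2. The other types, for $q\ge4$

We begin with a count valid for all types and all even $q$. For a hyperplane $T$ of $X$, the linear form $f_T$ has $1+\chi(T)$ zeros on the conic of $T^\perp/T$, where $\chi(T)\in\{0,\pm1\}$. Thus
$$\phi(f_T,X/T)=\frac q{q-\chi(T)}.$$
These zeros correspond to the singular points of $K\cap T^\perp$. Each singular point of $K$ is orthogonal to exactly one $T$. By (4),
$$\sum_T\chi(T)=|\mathcal Q\cap K|-[n]=\varepsilon q^{n-1-s}.\tag{7}$$
This sum is $q^{n-1}$ for type $(1,+1)$, and at most $q^{n-2}$ otherwise.

In the latter case the average of $\chi$ is at most $1/q$. Also $q/(q-\chi)\le(1+\chi/q)/(1-q^{-2})$. Iterating (2) with $t\le2$ gives
$$\frac1{\phi(f,X)}\ge\frac{1-q^{-2}}{1+q^{-2}}\prod_{j=2}^n(1-q^{-j})\ge1-\frac2{q^2}-\frac1{q(q-1)}.$$
For $q\ge4$ this exceeds $1-1/q$, so (6) is strict.

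### 6.3. The other types, for $q=2$

We must show that $\phi(f,X)<2$ unless $K$ has type $(1,+1)$.

Let $\nu$ span the radical of $B$. Let $\Pi$ be the projective space whose points are the hyperplanes $T$ of $X$. Its lines and planes correspond to the subspaces $S\le X$ of codimension $2$ and $3$.

A line is tangent to a conic exactly when it contains the nucleus. So $\chi(T)=0$ exactly when $\pi(\nu)\in T$. These $T$ form a subspace $\Pi_0$, which is all of $\Pi$ if $\nu\in K$ and a hyperplane otherwise.

If $\Pi_0=\Pi$, then (2) gives
$$\phi\le\prod_{j=2}^n(1-2^{-j})^{-1}<2.$$
This bound is $4/3$ for $n=2$ and $32/21$ for $n=3$.

Now let $\nu\notin K$, and let $h$ be the number of $T$ with $\chi(T)=1$. By (7), either $h=2^{n-1}$ or $h\le\frac34\,2^{n-1}$. The first case is type $(1,+1)$, where $\phi\le2$ by §6.1. Assume the second case.

The space $K^\perp$ has dimension $n$ and contains $\nu$, so it has $[n-1]$ singular points. Proposition 5(c), Lemma 6(b), (5) and (7) give
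$$|Z(f)|\le\max\left\{\tfrac32[n],\ [n]+2h-2^{n-1}+[n-1]\right\}.\tag{8}$$

**Case $n=1$.** Here $\phi=2/3$.

**Case $n=2$.** By (8), $|Z(f)|\le4$, so the factor in (2) is at most $12/11$. For $h=0$ we get $\phi\le\frac{12}{11}\cdot\frac79<\frac89$. For $h=1$ we get $\phi\le\frac{12}{11}\cdot\frac{11}9=\frac43$.

**Case $n=3$.** By (8), $|Z(f)|\le12$, so the factor in (2) is at most $56/51$. Averaging over the seven lines of $\Pi$ gives
$$\phi\le\frac8{51}\left(2\binom h2+\frac43h(4-h)+\frac89\binom{4-h}2+\frac43\right).$$
For $h=0,1,2,3$, these bounds are $\frac{160}{153},\frac{64}{51},\frac{688}{459},\frac{16}9$, all less than $2$. They also show that
$$\phi\le(10+2h)/9.\tag{9}$$
By §6.1, (9) holds for $h=4$ as well.

**Case $n\ge4$.** By (2), $\phi$ is at most $\prod_{j=4}^n(1-2^{-j})^{-1}$ times the average of $\phi(f_S,X/S)$ over the planes of $\Pi$.

A plane not contained in $\Pi_0$ has on average $4h/2^{n-1}\le3$ points with $\chi=1$. By (9), the average over these planes is at most $16/9$. Planes in $\Pi_0$ give at most $32/21$. For $n=4$ we obtain $\phi\le\frac{16}{15}\cdot\frac{16}9<2$.

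For $n\ge5$, the proportion of planes lying in $\Pi_0$ is $(2^{n-3}-1)/(2^n-1)\ge3/31$. Also $\prod_{j\ge4}(1-2^{-j})\ge(15/16)^2$. Hence
$$\phi\le\frac{256}{225}\left(\frac{28}{31}\cdot\frac{16}9+\frac3{31}\cdot\frac{32}{21}\right)<1.995.$$
This completes the proof of (A). ∎

## 7. Proof of (B)

### 7.1. Passage to the hyperbolic setting

Let $q$ be odd and put $m=n+1$. Write $V=u^\perp$ in a hyperbolic space $\hat V$ of dimension $2m$, and choose an admissible family of generators. Each generator $X$ of $V$ lies in a unique admissible $\hat X$. Up to scaling of coordinates, $f\mapsto u^\flat\wedge f$ identifies $\mathcal P_{n,n}$ with a subcode of the code of all $m$-forms on this family.

This subcode is the whole code. The Hodge operator $*$ on $\bigwedge^m\hat V$ sends the Plücker line of $Y$ to that of $Y^\perp$, and it commutes with $SO(\hat V)$. It therefore acts by a single scalar $c\ne0$ on the Plücker lines of the admissible spaces. It also interchanges the summands $\bigwedge^mV$ and $u\wedge\bigwedge^nV$. A functional $F$ vanishing on the second summand is thus equivalent to $c^{-1}F\circ*$. The latter vanishes on the first summand, so it has the form $u^\flat\wedge f$.

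We now work in the hyperbolic setting with Witt index $m$. Put
$$c_s=\prod_{i=1}^s(1-q^{1-2i}).$$
This is the proportion of nonsingular matrices among the alternating $2s\times2s$ matrices.

### 7.2. The model words

Let $M,M'$ be generators complementary to an admissible space $X$. Identify $M$ with $X^*$ using $B$. Write $M'=\{a+\theta a:a\in M\}$, where $\theta:M\to X$. Then
$$\omega_{M,M'}(a,b)=B(\theta a,b)$$
is an alternating form on $X^*$ with radical $E=M\cap M'$. Every alternating form on $X^*$ arises in this way. Let its rank be $2s$.

**Lemma 8.** There is an $m$-form $F_{M,M'}$ whose good spaces are exactly the admissible spaces complementary to both $M$ and $M'$. Its weight is $q^{\binom m2}c_s$, and $\phi(F_{M,M'},X)=1/c_s$.

*Proof.* On $E^\perp/E=M/E\oplus M'/E$, define
$$\Omega(x+x',y+y')=B(x,y')-B(x',y).$$
The map $(v_1,\dots,v_{2s})\mapsto\operatorname{Pf}(\Omega(v_i,v_j))$ is an alternating form on $E^\perp$. Extend it to $\hat V$, and wedge it with the forms $e_i^\flat$ for a basis $(e_i)$ of $E$.

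The result is nonzero on an admissible $Y$ exactly when $Y\cap E=0$ and $\Omega$ is nondegenerate on the image of $Y\cap E^\perp$. On that image $\Omega=2B(x,y')$. It is nondegenerate exactly when the projections to $M/E$ and $M'/E$ are both bijective. This proves the first assertion.

The admissible complements of $M$ are the graphs $X_A$ of the alternating maps $A:X\to M$. Such a graph is complementary to $M'$ exactly when $\det(1-\theta A)\ne0$. Take $\theta=\operatorname{diag}(J,0)$ with $J$ invertible. The condition says that $J^{-1}-A_{11}$ is nonsingular, where $A_{11}$ is the leading $2s\times2s$ block of $A$. This gives the weight.

Finally, the triple $(X,M,M')$ is determined up to isometry by $s$. So the stabilizer of $M$ and $M'$ is transitive on the good spaces. ∎

For $p\in X$, the residue of $F_{M,M'}$ has the same good spaces as the model defined by the images of $M\cap p^\perp$ and $M'\cap p^\perp$. The alternating form of that model is the restriction of $\omega_{M,M'}$ to $(X/p)^*$.

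### 7.3. A local discriminant

Let $X$ be good for an arbitrary $m$-form $f$, and fix a complementary generator $M\cong X^*$. Choose a basis of $X$ with $f(x_1,\dots,x_m)=1$. For $A\in\bigwedge^2X^*$, expand by degree:
$$f(x_1+Ax_1,\dots,x_m+Ax_m)=1+L(A)+H(A)+\cdots.$$
Then $R=L^2-4H$ is a quadratic form on $\bigwedge^2X^*$.

For independent $a,b\in X^*$, put $S=\ker a\cap\ker b$. The $q+1$ admissible spaces through $S$ are the $X_{\lambda a\wedge b}$ and $S+\langle a,b\rangle$. On this projective line, $f$ is the binary quadratic form with coefficients $1$, $L(a\wedge b)$, $H(a\wedge b)$. It has $1+\chi(S)$ zeros, where $\chi(S)\in\{0,\pm1\}$ is the quadratic character of $R(a\wedge b)$. Consequently
$$\phi(f_S,X/S)=\frac q{q-\chi(S)}.\tag{10}$$

**Lemma 9.** Suppose an alternating form $\omega$ of rank $2s$ on $X^*$ satisfies
$$\omega(a,b)=0\ \Longrightarrow\ R(a\wedge b)=0.$$
Then $\phi(f,X)\le1/c_s$. If equality holds and $s\ge1$, then $Z(f)$ is the union of two generators meeting in dimension $m-2s$.

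*Proof.* The hypothesis can be stated in terms of $\chi$, so it passes to residues. Compare $f$ with a model whose alternating form is $\omega$. All points of the two generators of that model are bad. By induction and the comparison rule, it suffices to prove
$$|Z(f)|\le2[m]-[m-2s]\tag{11}$$
and to examine equality.

First let $s=0$. Suppose $z,z'$ are non-orthogonal bad points. Choose $S\le X\cap\langle z,z'\rangle^\perp$ of dimension $m-2$. The admissible spaces through $\langle S,z\rangle$ and $\langle S,z'\rangle$ are distinct zeros of $f$. This contradicts $\chi(S)=0$. Hence the bad points are pairwise orthogonal, and $|Z(f)|\le[m]$.

Now let $s\ge1$. Suppose that $Z(f)$ contains distinct generators $M_1,M_2$. For $z\in M_1\setminus M_2$, the $q^{m-1}$ points of $M_2\setminus z^\perp$ exhaust the bad points outside $z^\perp$, by Proposition 5(a). So a bad point outside $M_2$ is orthogonal to $M_1$, and hence lies in $M_1$. Thus $Z(f)=M_1\cup M_2$.

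Both $M_i$ are complementary to $X$. If $\omega_{M_1,M_2}(a,b)\ne0$ and $S=\ker a\cap\ker b$, then the spaces $S+(M_i\cap S^\perp)$ are two distinct zeros of $f$. Hence $R(a\wedge b)\ne0$, and so $\omega(a,b)\ne0$. It follows that $\operatorname{rad}\omega\subseteq\operatorname{rad}\omega_{M_1,M_2}$. Thus $\dim(M_1\cap M_2)\ge m-2s$, which gives (11) and the stated equality condition.

If $Z(f)$ contains no generator, Proposition 5(a) and Lemma 2 give $|Z(f)|\le(1+q^{-1})[m]$. If it contains exactly one generator $M_1$, counting non-orthogonal pairs with Proposition 5(a) gives
$$|Z(f)\setminus M_1|\,q^{m-1}\le[m]\,q^{m-2},$$
and the same bound follows. In both cases (11) is strict, because $(1+q^{-1})[m]<2[m]-[m-2]$. ∎

For a point $a$ of $X^*$, let $R_a$ be the quadratic form $b\mapsto R(a\wedge b)$ on the $n$-space $X^*/\langle a\rangle$.

**Lemma 10.** If some $R_a$ has rank at least $2$, then $\phi(f,X)<1/c_{\lfloor m/2\rfloor}$.

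*Proof.* Here $n\ge2$. Let $\eta$ be the proportion of points $a$ with $\operatorname{rank}R_a\ge2$. We first show that
$$\eta>\frac1{[n]}+\sum_{\substack{2\le j\le n-2\\ j\text{ even}}}q^{-j}.\tag{12}$$

If $n=2$, then $R$ is a ternary form of rank at least $2$, and the $R_a$ are its restrictions to all the $2$-subspaces. Exactly $q^2$ of these are nondegenerate. So $\eta=q^2/[3]>1/[2]$.

For $n\ge3$, we use the degree $4$ case of Sørensen's theorem on projective Reed–Muller codes [10]:

> A homogeneous quartic in $m\ge4$ variables that is nonzero at some rational point is nonzero at no fewer than $(q-3)q^{m-2}$ projective points if $q\ge5$, and $2\cdot3^{m-3}$ points if $q=3$.

The $2\times2$ minors of the matrix of $b\mapsto R(a\wedge b)$ are quartics in $a$. Hence $\eta>4/27$. The right side of (12) is at most $\frac1{13}$ for $n=3$, at most $\frac1{40}+\frac19$ for $n=4,5$, and at most $\frac1{364}+\frac18$ for $n\ge6$. Each of these is less than $4/27$, which proves (12).

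Put $\ell=(1-\chi)/(q-\chi)$, so that the quantity in (10) is $(1-\ell)/(1-q^{-1})$. Fix $a$, and average $\ell$ over the $[n]$ points of $X^*/\langle a\rangle$.

- If $R_a$ has rank at most $1$, it has at least $[n-1]$ zeros. The average is at least $[n-1]/(q[n])=q^{-2}(1-1/[n])$.
- If its rank is even and positive, then $\chi$ has average zero. Since $\ell\ge(1-\chi)/(q+1)$, the average is at least $1/(q+1)\ge2q^{-2}$.
- If its rank is odd and at least $3$, it has $[n-1]$ zeros and at least $(q^{n-1}-q^{n-2})/2$ points with $\chi=-1$. The latter points add at least $(q-1)^2/(q^2(q+1))\ge q^{-2}$ to the bound in the first case.

Averaging over $a$ and using (12), we get
$$\operatorname{avg}\ell\ge q^{-2}\left(1+\eta-\frac1{[n]}\right)>\sum_{\substack{2\le j\le n\\ j\text{ even}}}q^{-j}.$$
Thus $1-\operatorname{avg}\ell$ is smaller than the product of the factors $1-q^{-j}$ over these even $j$. Iterating (2) with $t\le2$ now gives
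$$\phi(f,X)\le\frac{1-\operatorname{avg}\ell}{\prod_{j=1}^n(1-q^{-j})}<\frac1{c_{\lfloor m/2\rfloor}}.\qquad∎$$

### 7.4. Conclusion

Suppose instead that every $R_a$ has rank at most $1$. Then each planar pencil of lines of $\mathrm{PG}(X^*)$ has either one or all of its lines $\langle a,b\rangle$ satisfying $R(a\wedge b)=0$. We use the line case of Shult's theorem on geometric hyperplanes of Grassmannians [9]:

> In a finite-dimensional projective space over a field, a set of lines containing exactly one or all of the lines of every planar pencil is the set of totally isotropic lines of an alternating bilinear form, possibly zero.

So the hypothesis of Lemma 9 holds; for $m=2$ this is trivial. Lemmas 9 and 10 therefore give $\phi(f,X)\le1/c_{\lfloor m/2\rfloor}$ for every good $X$. By Lemma 1,
$$\operatorname{wt}(f)\ge q^{\binom m2}c_{\lfloor m/2\rfloor}.$$
By Lemma 8, the bound is attained by every $F_{M,M'}$ with $\dim(M\cap M')\le1$.

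Conversely, suppose $f$ attains the bound. Then equality holds in Lemma 9 with $s=\lfloor m/2\rfloor$. So $Z(f)=M\cup M'$ for such a pair, and the support of $f$ lies in that of $F_{M,M'}$. The two codewords are proportional: otherwise, cancelling one coordinate would give a nonzero word of smaller weight.

It remains to return to $V$. Intersection with $V$ is a bijection from either family of generators of $\hat V$ to the generators of $V$. Since $\dim(\hat X\cap M)$ is even, it is zero exactly when $X\cap(M\cap V)=0$. Also $\dim(M\cap M')\equiv m\pmod2$. Hence $\dim(M\cap M')\le1$ is equivalent to $M\cap M'\cap V=0$ for odd $n$, and to $\dim(M\cap M'\cap V)\le1$ for even $n$. This proves (B). ∎
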